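\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\RSOP}{\mathrm{RSOP}}
\newcommand{\Ftwo}{\mathcal{F}^{(2)}}

\title{The Random Sampling Auction is 4-Competitive:\\ A Split-Sample Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random sampling optimal price auction splits the bidders into two random halves and offers each half the empirically optimal price of the other. A long-standing conjecture states that its competitive ratio is exactly $4$. The best previous upper bound known to us is $4.68$. We prove the conjecture. Alaei, Malekian and Srinivasan established it when the benchmark price serves at least six bidders, and we settle all remaining instances, which include the tight ones. The proof examines the prices that empirical revenue maximization can output when a few top bidders are moved between the two halves. There are very few such prices, and a price that hurts one split must earn revenue on the others.
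\end{abstract}

\section{Introduction}
A seller has unlimited copies of a good and faces $n\geq 2$ bidders, with values $v_1\geq\dots\geq v_n>0$. No distribution on the values is assumed. The revenue of a price $p$ on a set $A$ of bidders, and the price chosen by empirical revenue maximization (ERM) on $A$, are
\begin{equation}
\Rev_A(p)=p\cdot|\{i\in A: v_i\geq p\}|,\qquad p_A\in\arg\max_p \Rev_A(p).
\end{equation}
Ties are broken by a fixed rule, which plays no role in our arguments.

The \emph{random sampling optimal price auction} (RSOP) places each bidder in one of two sets $A,B$ by an independent fair coin. It offers $p_A$ to $B$ and $p_B$ to $A$; an empty set generates no offer. No bidder affects her own price, so the auction is truthful. Its expected revenue is
\begin{equation}
\RSOP(v)=\E\left[\Rev_B(p_A)+\Rev_A(p_B)\right].
\end{equation}
The standard benchmark is the best revenue of a single price that sells at least two copies:
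\begin{equation}\label{eq:bench}
\Ftwo(v)=\max_{\lambda\geq 2}\ \lambda v_\lambda .
\end{equation}
\begin{defn}[Competitive Ratio]
The competitive ratio of RSOP is the least $c$ such that $\RSOP(v)\geq \Ftwo(v)/c$ for every $n\geq 2$ and every $v$.
\end{defn}
With two bidders and $v_1>v_2$, the auction earns $v_2/2$ and the benchmark is $2v_2$. So the ratio is at least $4$, and it has been conjectured to equal $4$ (see \cite{FFHK,AMS}). We prove this conjecture in Theorem~\ref{thm:main}.

\paragraph{Related work.} Random sampling auctions were introduced in \cite{GHW}, and \cite{GHKSW} showed that RSOP has a constant, though very large, competitive ratio. Feige, Flaxman, Hartline and Kleinberg \cite{FFHK} reduced the bound to $15$ by viewing the split as a random walk. The closest work to ours is by Alaei, Malekian and Srinivasan \cite{AMS}. With computer assistance, they proved a ratio of $4$ when the maximizer in \eqref{eq:bench} is at least $6$, and a ratio of $4.68$ in general. We use their first result as a black box. We also take from \cite{FFHK,AMS} the device of bounding revenue through the worst imbalance of the walk. Other auctions have better ratios, the optimum being about $2.42$ \cite{CGL}. RSOP is of particular interest because it is simply ERM with a holdout set, and it extends to general pricing problems \cite{BBHM}.

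Our analysis resembles, and borrows its terminology from, the split-sample argument of Syrgkanis \cite{Syr}, developed for the sample complexity of auctions. It holds a pooled sample fixed, moves points between its halves, and considers only the hypotheses that ERM can output on a half. These are few, since ERM prices are sample points. Here the benchmark may be determined by two bidders, so counting these hypotheses is too coarse. We move only the top few bidders, describe the resulting ERM outputs explicitly, and add up their revenues.

\section{Revenue Bounds via the Split-Sample Hypothesis Space}

Name the halves so that $1\in B$. We will count only the revenue collected from $B$. It is convenient to append bidders $n+1,n+2,\dots$ of value zero and to toss coins for them too. Then $A$ contains each $j\geq2$ independently with probability $1/2$, and is almost surely infinite. Let
\[
S_j=|A\cap\{1,\dots,j\}|,\qquad N_j=j-S_j .
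\]
If $A$ contains a real bidder, then $p_A$ is the value of a member of $A$, and we let $J$ be the last member with that value. Otherwise let $J$ be the first member of $A$. In both cases $J$ maximizes $S_jv_j$ over $j\in A$, and
\begin{equation}
\RSOP(v)\geq \E[R(A)],\qquad\text{where } R(A)=N_Jv_J .
\end{equation}

Fix a depth $d$ and write $A=P\cup T$, with \emph{prefix} $P\subseteq\{2,\dots,d\}$ and \emph{tail} $T\subseteq\{d+1,d+2,\dots\}$.
\begin{defn}[Local Split-Sample Hypothesis Space]
For a tail $T$, this is the set of prices output by ERM on the $2^{d-1}$ sets $P\cup T$. A prefix $P$ is \emph{displaced} if the index $J$ of $P\cup T$ lies in $T$.
\end{defn}
Write $R_P=R(P\cup T)$, and abbreviate $R_{\{2,3\}}$ to $R_{23}$, and so on. We will bound the total
\begin{equation}\label{eq:sigma}
\Sigma=\sum_{P}R_P,\qquad\text{which satisfies}\qquad \RSOP(v)\geq 2^{1-d}\,\E_T[\Sigma].
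\end{equation}

The price of a displaced prefix depends, up to ties, only on its size. To see this, for $j>d$ let $s_j$ and $u_j$ be the numbers of bidders in $\{d+1,\dots,j\}$ that are in $T$ and not in $T$, respectively. For $0\leq a<d$, the best empirical revenue that the tail offers to a prefix of size $a$ is
\begin{equation}
m_a=\max_{j\in T}\,(a+s_j)v_j .
\end{equation}
Let $j_a$ be a maximizer, and set
\begin{equation}
t_a=\frac{1}{a+s_{j_a}},\qquad q_a=(d-a+u_{j_a})\,t_a .
\end{equation}
When $m_a>0$ there are finitely many maximizers, and we choose one with the smallest $q_a$. For the prefix itself, define
\[
M_P=\max_{j\in P}S_jv_j,\qquad \pi_P=\min_{j\in P}N_j/S_j,
\]
with $M_\emptyset=0$ and $\pi_\emptyset=\infty$. These two quantities do not depend on $T$.

\begin{lemma}\label{lem:basic}
Let $P$ be a prefix of size $a$.
\begin{enumerate}
\item[(i)] If $P$ is displaced, then $m_a\geq M_P$ and $R_P\geq m_aq_a$. If it is not, then $M_P\geq m_a$ and $R_P\geq M_P\pi_P$. In both cases,
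\[
R_P\geq\max(M_P,m_a)\cdot\min(q_a,\pi_P).
\]
\item[(ii)] We have $t_a\leq 1/(a+1)$ and $q_a\geq(d-a)t_a$. If $a\geq1$, then
\[
m_a\geq m_{a-1}\geq(1-t_a)\,m_a .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $S_Jv_J=\max(M_P,m_a)$ and $R_P=S_Jv_J\cdot N_J/S_J$. If $J\in P$, the last ratio is at least $\pi_P$. If $J\in T$, then $J$ attains $m_a$, so either $m_a=0$ or the ratio is at least $q_a$. This proves (i). For (ii), use $s_{j_a}\geq 1$ and $u_{j_a}\geq 0$, and note that $m_{a-1}\geq(a-1+s_{j_a})v_{j_a}=(1-t_a)m_a$.
\end{proof}

The last inequality of the lemma is what links different splits. A tail price that displaces a large prefix is also available to the smaller ones, which might otherwise earn nothing.

We next control the ratios $q_a$ by random variables that do not depend on the values. Let
\begin{equation}
Z(\alpha,\beta)=\min\left\{1,\ \inf_{j\in T}\frac{\beta+u_j}{\alpha+s_j}\right\}.
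\end{equation}
Its distribution does not depend on $d$. We need five instances:
\[
X_0=Z(0,4),\quad X_1=Z(1,3),\quad Y=Z(1,\tfrac52),\quad X_2=Z(2,2),\quad W=Z(2,1).
\]
Note that $X_2\leq Y\leq X_1\leq X_0\leq1$. We write $r^+=\max(r,0)$, so that $\min(Z,c)=c-(c-Z)^+$.

\begin{lemma}\label{lem:table}
The quantity $\E(c-Z)^+$ is at most the corresponding entry below.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$Z$ & $c=1/3$ & $c=1/2$ & $c=2/3$ & $c=3/4$ & $c=1$\\
\midrule
$X_0$ & & & $0.013$ & $0.030$ & $0.178$\\
$X_1$ & & & $0.040$ & $0.073$ & $0.258$\\
$Y$ & & & $0.059$ & $0.099$ & $0.297$\\
$X_2$ & $0.006$ & $0.044$ & $0.138$ & & $0.442$\\
$W$ & $0.062$ & & & & \\
\bottomrule
\end{tabular}
\end{center}
In particular, $\E X_0\geq0.822$, $\E X_1\geq0.742$, $\E Y\geq0.703$ and $\E X_2\geq0.558$.
\end{lemma}
\begin{proof}
We use the classical exponential martingale bound for ruin probabilities. The function
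\[
\theta\ \mapsto\ \frac{\ln(2-e^{-\theta})}{\theta}=\int_0^1\sum_{k\geq1}2^{-k}e^{-kr\theta}\,dr
\]
is convex on $(0,\infty)$ and decreases from $1$ to $0$. Its inverse $\theta(x)$, for $x\in(0,1)$, is therefore positive, decreasing and convex, and it satisfies $e^{x\theta(x)}+e^{-\theta(x)}=2$. Hence $\exp(\theta(x)(xs_j-u_j))$ is a nonnegative martingale that starts from $1$. If $Z(\alpha,\beta)<x$, then $xs_j-u_j>\beta-\alpha x$ for some $j$. The maximal inequality gives
\begin{equation}
\E(c-Z)^+=\int_0^c\Pr[Z<x]\,dx\leq\int_0^c e^{-g(x)}\,dx,\qquad g(x)=(\beta-\alpha x)\,\theta(x).
\end{equation}
For every entry of the table, $\beta-\alpha x\geq0$ on $(0,c)$, so $g$ is decreasing and convex there.

The interval $[0,\frac16]$ contributes at most $\frac16e^{-g(1/6)}$. Cut the rest into intervals of length $\frac1{12}$, with midpoints $x_i=(2i-1)/24$. On each one, $g$ lies above its tangent at $x_i$. The slope of this tangent has absolute value at most $12\delta_i$, where $\delta_i=g(x_{i-1})-g(x_i)$. Integrating gives
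\begin{equation}\label{eq:quad}
\E(c-Z)^+\leq \frac{e^{-g(1/6)}}{6}+\frac1{12}\sum_{i=3}^{12c}e^{-g(x_i)}\,\frac{\sinh(\delta_i/2)}{\delta_i/2}.
\end{equation}
To within $10^{-4}$, we have $\theta(1/6)=4.1094$, and $\theta(x_2),\dots,\theta(x_{12})$ are
\begin{gather*}
5.5293,\quad 3.2313,\quad 2.1763,\quad 1.5489,\quad 1.1265,\quad 0.8209,\\
0.5893,\quad 0.4077,\quad 0.2620,\quad 0.1426,\quad 0.0435 .
\end{gather*}
The first term of \eqref{eq:quad} is below $0.011$ for $W$, and below $0.0002$ for the other variables. The summands, shown to three decimals, are as follows.
\begin{center}
\begin{tabular}{ccccccccccc}
\toprule
$i$ & 3&4&5&6&7&8&9&10&11&12\\
\midrule
$X_0$ & .000&.000&.003&.012&.040&.098&.200&.356&.571&.846\\
$X_1$ & .001&.004&.020&.061&.137&.251&.396&.564&.741&.917\\
$Y$   & .002&.011&.041&.104&.204&.335&.484&.641&.795&.936\\
$X_2$ & .013&.054&.152&.301&.475&.645&.790&.897&.965&.996\\
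$W$   & .186&.420\\
\bottomrule
\end{tabular}
\end{center}
The stated entries are the values of \eqref{eq:quad}, rounded up.
\end{proof}

The only result on RSOP that we import is the following.
\begin{theorem}[\cite{AMS}]\label{thm:ams}
If at least six bids are at or above the optimal price in \eqref{eq:bench}, then $\RSOP(v)\geq\Ftwo(v)/4$.
\end{theorem}

\begin{theorem}[Main Theorem]\label{thm:main}
For every $v$ and every $\lambda\in\{2,3,4,5\}$,
\begin{equation}\label{eq:small}
\RSOP(v)\geq\lambda v_\lambda/4 .
\end{equation}
Consequently, the competitive ratio of RSOP is exactly $4$.
\end{theorem}
\begin{proof}
Inequality \eqref{eq:small} is trivial if $v_\lambda=0$. The next section proves it for $v_\lambda>0$. If some maximizer in \eqref{eq:bench} is at most $5$, then \eqref{eq:small} gives $\RSOP(v)\geq\Ftwo(v)/4$. Otherwise Theorem~\ref{thm:ams} does. The two-bidder example shows that $4$ cannot be improved.
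\end{proof}

\section{Competitive Ratio of RSOP via Split-Sample Prices}

For each $\lambda$ we rescale the values and prove a lower bound on $\Sigma$ that holds for every tail. We then take expectations with Lemma~\ref{lem:table}. Lemma~\ref{lem:basic} is used throughout without further mention. For $\lambda\leq4$ we take $d=4$, so that
\[
\pi_2=1,\quad\pi_3=2,\quad\pi_4=3,\quad\pi_{23}=\tfrac12,\quad\pi_{24}=\pi_{34}=1,\quad\pi_{234}=\tfrac13 .
\]
We use the abbreviations
\[
U=X_0+2Y,\qquad V=U+X_1,\qquad x=\min(X_2,\tfrac23),\qquad q=\min(q_2,1),\qquad t=t_2 .
\]
They satisfy
\[
U\leq3,\qquad 4X_2\leq V\leq4,\qquad t\leq\tfrac13,\qquad q\geq\max(X_2,2t),
\]
and $\E U\geq2.228$, $\E V\geq2.970$, $\E x\geq0.528$. Finally, let $L=R_\emptyset+R_3+R_4+R_{34}$ be the total over the prefixes that omit bidder $2$.

\begin{lemma}\label{lem:low}
For $d=4$:
\begin{enumerate}
\item[(a)] $R_\emptyset+R_3+R_4\geq m_1U$ and $R_\emptyset+R_2+R_3+R_4\geq m_1V$;
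\item[(b)] $L\geq v_3U+\max(v_3,2v_4)\,X_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have
\begin{equation}\label{eq:empty}
R_\emptyset\geq m_0X_0\geq m_1(1-t_1)X_0\geq m_1(X_0-t_1).
\end{equation}
Each of $R_3,R_4$ is at least $m_1\min(q_1,2)\geq m_1(Y+t_1/2)$. Also $R_2\geq m_1X_1$. Adding gives both claims.

(b) We have $M_{34}=\max(v_3,2v_4)$ and $R_{34}\geq M_{34}X_2$. If $m_1\geq v_3$, part (a) finishes the proof. So assume $m_1<v_3$. Then $\{3\}$ is not displaced, and $R_3=2v_3$.

If $m_2\geq v_3$, then $m_1\geq 2v_3/3$ and $m_0\geq v_3/3$. Hence $R_\emptyset+R_3+R_4\geq v_3(2+U/3)\geq v_3U$, which again suffices.

If $m_2<v_3$, then $\{3,4\}$ is not displaced. If its index is $J=3$, then $M_{34}=v_3$ and $L\geq4v_3$, which suffices. If $J=4$, then $R_{34}=M_{34}=2v_4\geq v_3$. We claim that
\[
R_\emptyset+R_4\geq v_4(X_0+X_2).
\]
If $\{4\}$ is not displaced, this holds because $R_4=3v_4$. If it is displaced, then $m_1\geq v_4$ and $R_4\geq m_1q_1\geq m_1(X_2+t_1)$, and we add \eqref{eq:empty}. Using the claim and $Y\leq 1$,
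\[
L-v_3U-2v_4X_2\ \geq\ v_4(2+X_0-X_2)-v_3X_0\ \geq\ v_4(2-X_0-X_2)\ \geq\ 0.\qedhere
\]
\end{proof}

\paragraph{Two winners.} Let $v_2=2$. By \eqref{eq:sigma}, we need $\E\Sigma\geq8$. Call a prefix \emph{high} if it contains bidder $2$. Every high prefix has $M_P\geq2$.

If $(j-1)v_j<2$ for all $j\geq3$, then every high prefix has $J=2$ and earns $2$, so $\Sigma\geq8$. Otherwise, let $\mu\geq3$ be the least index with $(\mu-1)v_\mu\geq2$. This index is not random. Define
\begin{align*}
\Phi&=\tfrac{11}2+U+\tfrac32x,\\
D&=(\tfrac23-X_0)^++2(\tfrac23-Y)^++2(\tfrac23-X_1)^++\tfrac92(\tfrac12-X_2)^+ .
\end{align*}
The first two terms of $D$ sum to at least $(2-U)^+$. If $\mu\leq4$, put $D'=0$. If $\mu\geq5$, put
\[
\xi=\frac{2(1+s_\mu)}{\mu-1},\qquad D'=\tfrac{11}3\left(\tfrac9{22}-\xi\right)^+ .
\]
We show in four cases that
\begin{equation}\label{eq:two}
\Sigma\geq\Phi-D-D'.
\end{equation}
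Write $\nu=\min(X_2,\frac12)$. For $s\geq1$ and $u\geq0$ we have $\frac{1+u}{3+s}\geq\frac38\cdot\frac{2+u}{2+s}$. So in every case,
\[
R_{234}\geq2\min(q_3,\tfrac13)\geq\tfrac34x .
\]

\emph{Case 1: $\{2\}$ is displaced.} Then $m_2\geq m_1\geq2$, and Lemma~\ref{lem:low}(a) gives $\Sigma\geq2V+4x+2\nu+\frac34x$. Hence
\[
\Sigma-\Phi\geq\left(X_0+2Y+2X_1-\tfrac{10}3\right)+\left(\tfrac{21}4\nu-\tfrac{13}6\right)\geq-D,
\]
because the second bracket is at least $\frac92(\nu-\frac12)$.

\emph{Case 2: $\{2\}$ is not displaced, but $\{2,3\}$ or $\{2,4\}$ is.} Then $R_2=2$, $m_2\geq2$ and $m_1\geq 2(1-t)$, so
\[
\Sigma\geq2+4q+2\nu+2(1-t)U+\tfrac34x .
\]
Now $(1-2t)U\geq2-4t-(2-U)^+\geq2-2q-(2-U)^+$. Since $q\geq x\geq\nu$,
\[
\Sigma-\Phi\geq\tfrac{13}4\nu-\tfrac32-(2-U)^+\geq-D .
\]

\emph{Case 3: $\{2,3,4\}$ is the only displaced high prefix.} The other high prefixes earn at least $2+1+2=5$. Since $m_3\geq2$, we have $R_{234}\geq2t_3$ and $m_2\geq2(1-t_3)$. Since $m_1\geq\frac23m_2$, Lemma~\ref{lem:low}(a) gives $L\geq m_2F$, where $F=x+\frac23U$. As $0\leq t_3\leq\frac14$,
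\[
\Sigma\geq5+2t_3+2(1-t_3)F\geq\min\left(\tfrac{11}2+\tfrac32F,\ 5+2F\right)=\Phi-\tfrac12(1-F)^+ .
\]
This suffices, because $(1-F)^+\leq(2-U)^+\leq D$.

\emph{Case 4: no high prefix is displaced.} Then $R_2,R_{24}\geq2$, $R_{23}\geq1$ and $R_{234}\geq\frac23$. We bound $L$ by Lemma~\ref{lem:low}.
\begin{itemize}
\item If $\mu=3$, then $v_3\geq1$. If $\{2,3,4\}$ has $J\leq3$, then $R_{234}\geq1$ and $\Sigma\geq6+U+x\geq\Phi$. If it has $J=4$, then $v_4\geq\frac23$ and $\Sigma\geq\frac{17}3+U+\frac43x\geq\Phi$.
\item If $\mu=4$, then $1>v_3\geq v_4\geq\frac23$ and $R_{23}=2$. So $\Sigma\geq\frac{20}3+\frac23U+\frac43x\geq\frac{17}3+U+\frac43x\geq\Phi$.
\item If $\mu\geq5$, every high prefix has $J=2$, and together they earn $8$. We have $\xi\leq(1+s_\mu)v_\mu$. This is at most $v_3$ if $s_\mu=0$, and at most $m_1$ otherwise. The two parts of Lemma~\ref{lem:low}, with $R_{34}\geq m_1X_2$, give $L\geq\max(v_3,m_1)(U+x)\geq\xi(U+x)$. From $U\leq3$ and $x\leq\frac23$ we get $\Phi-8\leq\frac9{22}(U+x)$ and $U+x\leq\frac{11}3$. Hence $\Sigma\geq\Phi-D'$.
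\end{itemize}
This proves \eqref{eq:two}. It remains to bound $\E D'$. For $\mu=5$ we have $\xi\geq\frac12$, so $D'=0$. For $\mu\geq6$, apply $r^+\leq e^{\kappa r}/(e\kappa)$ with $\kappa=(\mu-1)\ln4$. Since $s_\mu$ is binomial with parameters $\mu-4$ and $\frac12$,
\[
\E D'\leq\frac{11}3\cdot\frac{4^{9(\mu-1)/22}\,(17/32)^{\mu-4}}{16\,e\,(\mu-1)\ln4}.
\]
The right side decreases in $\mu$, because $4^{9/22}<32/17$. At $\mu=6$ it is below $0.06$. Therefore
\begin{equation}
\E\Sigma\geq(5.5+2.228+0.792)-(0.013+0.118+0.080+0.198)-0.06>8.05 .
\end{equation}

\paragraph{Three winners.} Let $v_3=1$. We need $\E\Sigma\geq6$. We show that
\begin{equation}\label{eq:three}
\Sigma\geq2+V+2X_2-\tfrac23(\tfrac12-X_2)^+-6(\tfrac13-X_2)^+ .
\end{equation}
Note that $M_{23},M_{234}\geq2$.

\emph{Case 1: neither $\{2,3\}$ nor $\{2,3,4\}$ is displaced.} We have $R_{23}\geq1$, $R_2\geq X_1$ and $R_{24}\geq\max(1,2v_4)X_2$. With Lemma~\ref{lem:low}(b),
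\[
\Sigma\geq1+V+2\max(1,2v_4)X_2+R_{234}.
\]
If $\{2,3,4\}$ has $J\leq3$, then $R_{234}\geq1$. If it has $J=4$, then $R_{234}=v_4\geq\frac23$, so $\Sigma\geq\frac53+V+\frac83X_2$. Either way \eqref{eq:three} holds.

\emph{Case 2: $\{2,3\}$ is displaced.} Then $m_2\geq2$, and each prefix of size two earns at least $2q$. With Lemma~\ref{lem:low}(a) and $6q\geq4X_2+4t$,
\[
\Sigma\geq6q+2(1-t)V\geq(2+V+2X_2)+2X_2+(1-2t)(V-2).
\]
Since $V\geq4X_2$, the last two terms sum to at least $2X_2-(2-4X_2)^+\geq-(2-6X_2)^+$.

\emph{Case 3: $\{2,3,4\}$ is displaced and $\{2,3\}$ is not.} Then $R_{23}\geq1$, $R_{234}\geq2t_3$ and $m_2\geq2(1-t_3)$. The other six prefixes earn at least $m_2F$, where now $F=2q+(1-t)V$. As $0\leq t_3\leq\frac14$, we get $\Sigma\geq\min(\frac32+\frac32F,\,1+2F)$. Moreover,
\begin{align*}
\tfrac32+\tfrac32F&\geq\tfrac32+V+2X_2+\tfrac12\left[3t+(1-3t)V\right],\\
1+2F&\geq1+V+2X_2+\left[2t+(1-2t)V\right].
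\end{align*}
Both brackets are at least $\min(1,V)$. So $\Sigma\geq2+V+2X_2-(1-V)^+$. Finally, $(1-V)^+\leq(1-4X_2)^+\leq(2-6X_2)^+$.

Taking expectations in \eqref{eq:three},
\begin{equation}
\E\Sigma\geq2+2.970+1.116-0.030-0.036=6.02 .
\end{equation}

\paragraph{Four winners.} Let $v_4=1$. We need $\E\Sigma\geq8$. Now $M_P\geq|P|$ for every prefix. Let $K$ be the largest size of a displaced prefix; the empty prefix is always displaced. Then $m_K\geq K$, and every prefix of size greater than $K$ earns at least $|P|\pi_P$. Let $\mathcal{E}$ be the event that $5\in T$ and $6\notin T$. We show that
\begin{equation}\label{eq:four}
\Sigma\geq4+V+6\min(W,\tfrac13)-\tfrac13\mathbf{1}_{\mathcal{E}}-\tfrac43(3-V)^+ .
\end{equation}

If $K=0$, then $\Sigma\geq12$. If $K=1$, then $\Sigma\geq6+V$ by Lemma~\ref{lem:low}(a). Both bounds imply \eqref{eq:four}.

For $K\geq2$, observe that the prefixes of size at most two earn at least $m_2F$, where now
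\[
F=2q+\min(q,\tfrac12)+(1-t)V .
\]
If $K=2$, then $\Sigma\geq1+2F$. If $K=3$, then
\[
\Sigma\geq3t_3+3(1-t_3)F=1+2F+(1-3t_3)(F-1)\geq1+2F-(1-F)^+ .
\]
Since $F\geq\frac23V$, we have $(1-F)^+\leq\frac13(3-V)^+$. Also $(1-2t)V\geq3-6t-(3-V)^+$. So for $K\geq2$,
\[
\Sigma\geq4+V+Q-\tfrac43(3-V)^+,\qquad Q=4q+2\min(q,\tfrac12)-6t .
\]
To bound $Q$, write $q_2=(2+u)t$ with $u=u_{j_2}$.
\begin{itemize}
\item If $q_2\leq\frac12$, then $Q=6(1+u)t\geq6W$. If $q_2\geq1$, then $Q\geq3$.
\item If $\frac12<q_2<1$ and $u\geq1$, then $Q=1+(2+4u)t\geq1+2q_2\geq2$.
\item If $\frac12<q_2<1$ and $u=0$, then $t=\frac13$, $j_2=5$ and $Q=\frac53$. Either $\mathcal{E}$ occurs, or $5,6\in T$ and so $6W\leq\frac32$.
\end{itemize}
This proves \eqref{eq:four}. Since
\[
(3-V)^+\leq(\tfrac34-X_0)^++2(\tfrac34-Y)^++(\tfrac34-X_1)^+,
\]
we have $\E(3-V)^+\leq0.301$. Therefore
\begin{equation}
\E\Sigma\geq4+2.970+1.628-\tfrac1{12}-\tfrac43\cdot0.301>8.1 .
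\end{equation}

\paragraph{Five winners.} Let $v_5=1$ and take $d=5$. We need $\E\Sigma\geq20$. Again $M_P\geq|P|$. Define $K$ as before, and keep $x=\min(X_2,\frac23)$ and $\nu=\min(X_2,\frac12)$. The prefixes have the following ratios, listed in lexicographic order.
\begin{center}
\begin{tabular}{clc}
\toprule
$|P|$ & $\pi_P$ & $\sum|P|\pi_P$\\
\midrule
1 & $1,\ 2,\ 3,\ 4$ & $10$\\
2 & $1/2,\ 1,\ 1,\ 1,\ 3/2,\ 3/2$ & $13$\\
3 & $1/3,\ 1/2,\ 2/3,\ 2/3$ & $6.5$\\
4 & $1/4$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
Let $\Sigma_a$ be the total revenue of the prefixes of size at most $a$. We bound these totals in turn.
\begin{itemize}
\item Inequality \eqref{eq:empty} still holds. Also $R_5\geq m_1(X_1+t_1)$, and the other singletons earn at least $m_1X_1$ each. So $\Sigma_1\geq m_1V'$, where $V'=X_0+4X_1\leq5$.
\item Five of the pairs earn at least $m_2\min(q_2,1)\geq m_2(x+t_2)$ each, and $R_{23}\geq m_2\nu$. Since $(1-t_2)V'\geq V'-5t_2$, we get $\Sigma_2\geq m_2G$, where $G=V'+5x+\nu$.
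\item Since $q_3\geq2t_3$ and $t_3\leq\frac14$, three of the triples earn at least $2m_3t_3$ each, and the fourth earns at least $m_3t_3$. So $\Sigma_3\geq m_3H$, where $H=6.5\,t_3+(1-t_3)G$.
\end{itemize}
We show that
\begin{equation}\label{eq:five}
\Sigma\geq7.5+2G-\tfrac{15}{13}(6.5-G)^+ .
\end{equation}
If $K\leq1$, then $\Sigma\geq20.5+V'$. This suffices, since $2G-V'\leq5+\frac{20}3+1<13$. If $K=2$, then $\Sigma\geq7.5+2G$. If $K=3$, then
\[
\Sigma\geq1+3H=7.5+2G+(1-3t_3)(G-6.5)\geq7.5+2G-(6.5-G)^+ .
\]
If $K=4$, then
\[
\Sigma\geq4t_4+4(1-t_4)H=1+3H+(1-4t_4)(H-1)\geq1+3H-(1-H)^+ .
\]
Since $H\geq\min(G,6.5)$, we have $(1-H)^+\leq(1-G)^+\leq\frac2{13}(6.5-G)^+$. This proves \eqref{eq:five}.

By Lemma~\ref{lem:table}, $\E G\geq0.822+2.968+2.640+0.456=6.886$. Also
\[
(6.5-G)^+\leq(\tfrac34-X_0)^++4(\tfrac34-X_1)^++6(\tfrac12-X_2)^+,
\]
and the right side has expectation at most $0.586$. Therefore
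\begin{equation}
\E\Sigma\geq7.5+13.772-\tfrac{15}{13}\cdot0.586>20.5 .
\end{equation}
This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Comparison with \cite{AMS}.} The basic estimate of \cite{AMS} treats each split separately, through the inequality $R(A)\geq S_\lambda v_\lambda\cdot\inf_j N_j/S_j$. For $\lambda=2$ this gives nothing when bidder $2$ lands in $B$, and it loses a constant factor when she lands in $A$. A linear programming refinement then gives their ratio of $4.68$. Summing over the local split-sample hypothesis space shows that the prices which cause the loss in the second event also earn revenue in the first, and this closes the gap to $4$. We have not reproved their computer-assisted result for $\lambda\geq6$. For $\lambda\leq5$, all numerical estimates are displayed above and can be checked with a calculator.

\end{document}
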